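\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\epsilon}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\bPsi}{\bar\Psi}
\newcommand{\bG}{\bar G}
\newcommand{\Sep}{\widetilde{Sep}}
\newcommand{\Err}{\widetilde{Err}}
\newcommand{\FDR}{\mathit{FDR}}
\newcommand{\Lfdr}{\mathit{Lfdr}}
\newcommand{\TPR}{\mathit{TPR}}
\newcommand{\FPR}{\mathit{FPR}}
\newcommand{\HC}{\mathit{HC}}

\begin{document}

\title{The Phase Diagram of Higher Criticism Thresholding:\\
A Proof by Four Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two-class linear classification when useful features are rare and
weak, with features selected by thresholding their $Z$-scores. Donoho and Jin
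found that the ideal Higher Criticism (HC) threshold succeeds in the same
region of phase space as the ideal threshold, which maximizes the separation
between the classes.

We give a short, complete proof. Cauchy--Schwarz bounds the separation of all
weighting rules at once. The HC objective is a lower bound for the separation
at every threshold, up to a factor $2$, for clipping, hard and soft weights
alike. At one explicit threshold, the two bounds agree up to a logarithmic
factor. No tail asymptotics have to be optimized over thresholds.

A single stationarity calculation then gives the location, False Discovery Rate
(FDR) and local FDR of both the HC threshold and the ideal clipping threshold.
\end{abstract}

\begin{quote}\small
{\bf Keywords}: Asymptotic rare/weak model, Higher Criticism, linear
classification, phase diagram, Fisher's separation, False Discovery Rate.

{\bf AMS subject classifications}: Primary 62H30; secondary 62G20.
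\end{quote}

\section{Introduction}

A study may record thousands of measurements on a few dozen subjects, with only
a handful of the measurements bearing on the question at hand. A classifier that
keeps them all drowns in noise. One that keeps only those which are clearly
significant may keep nothing. Where should the line be drawn?

Donoho and Jin \cite{PNAS} proposed to draw it by Higher Criticism, and in
\cite{DJ} they explained the success of this proposal through a phase diagram.
This article gives a simpler proof of their theorem.

\subsection{Rare and weak features}

The training data are $n$ independent vectors $X_i\sim N(Y_i\mu,I_p)$ with
labels $Y_i=\pm1$. A fraction $\eps$ of the coordinates of $\mu$ equal
$\tau/\sqrt n$, and the others vanish. The score
$Z(j)=n^{-1/2}\sum_iY_iX_i(j)$ is therefore $N(\tau,1)$ for a useful feature
and $N(0,1)$ for a useless one. A new vector $X$ is classified by the sign of
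$\sum_j\eta(Z(j))X(j)$, where $\eta$ is one of
\begin{gather*}
\eta_t^{clip}(z)=\mathrm{sgn}(z)1_{\{|z|>t\}},\qquad
\eta_t^{hard}(z)=z1_{\{|z|>t\}},\\
\eta_t^{soft}(z)=\mathrm{sgn}(z)(|z|-t)_+ .
\end{gather*}
We write $\star$ for any of $clip$, $hard$, $soft$.

\begin{definition} {\bf Asymptotic model.}
Fix $0<\beta,r<1$. In the model $ARW(r,\beta)$ of \cite{DJ}, $p\to\infty$ and
\[
\eps=p^{-\beta},\qquad \tau=\sqrt{2r\log p},\qquad n\sim c\,(\log p)^\gamma .
\]
\end{definition}

\subsection{The phase diagram}

The main result of \cite{DJ} concerns the curve
\[
\rho^*(\beta)=
\begin{cases}
0, & 0<\beta\le 1/2,\\
\beta-1/2, & 1/2<\beta\le 3/4,\\
(1-\sqrt{1-\beta})^2, & 3/4<\beta<1,
\end{cases}
\]
first met in sparse signal detection \cite{Ingster,HC}. Below the curve every
threshold fails. Above it the ideal threshold succeeds, and so does the ideal HC
threshold. These are Theorems 2 and 5 of \cite{DJ}; we follow the numbering of
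the arXiv version.

The argument there puts $t=\sqrt{2q\log p}$, finds the growth exponent of the
clipping separation for each $q$, and solves a maximin problem in $q$ by tables
of cases. The passage to the HC threshold is sketched, and the passage to hard
and soft weights is asserted. Fan, Jin and Yao \cite{FJY} and Moryoussef and
Kipnis \cite{MK} have since proved versions of the theorem for data-driven
thresholds in richer models; see Section \ref{sec-other}.

\subsection{Four inequalities}

Let $S^\star(t)$ be the normalized separation and $\HC(t)$ the HC objective,
both defined in Section \ref{sec-def}. For explicit numbers $\lambda$ and
$\kappa$ depending on $(\beta,r)$, we prove
\begin{gather*}
S^\star(t)\le p^{-\kappa/2},\qquad S^{clip}(t)\le\sqrt2\,S^\star(t),\qquad
\HC(t)\le\sqrt2\,S^{clip}(t)\qquad\text{for all }t>0,\\
\HC(\lambda\tau)\ge p^{-\kappa/2}/(11\sqrt\tau).
\end{gather*}
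Whatever threshold maximizes $\HC$ must then nearly maximize $S^\star$, and the
phase boundary is the curve $\kappa=1$. We never need to know where either
maximum lies. Gaussian tails are estimated only at the point $\lambda\tau$, and
one argument serves all three weights.

Section \ref{sec-def} fixes notation and Section \ref{sec-main} states the
results. Sections \ref{sec-sep} and \ref{sec-hc} contain the entire proof of the
phase diagram. Section \ref{sec-loc} proves the finer statements of \cite{DJ}
about the position and FDR of the thresholds. Section \ref{sec-disc} discusses
scope and related work.

\section{Separation, HC objective and ideal thresholds}\label{sec-def}

Throughout, $p$ is large; in particular $\eps\le1/2$ and $\tau\ge1$. Let $\phi$
and $\Phi$ be the density and distribution function of $W\sim N(0,1)$. A bar
denotes an upper tail, as in $\bPhi=1-\Phi$. Let $\psi_\tau$ and $\Psi_\tau$ be
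the density and distribution function of $|\tau+W|$, with $\psi=\psi_0=2\phi$
and $\Psi=\Psi_0$. For $z>0$,
\begin{equation}\label{eq-cosh}
\psi_\tau(z)=\phi(z-\tau)+\phi(z+\tau)=e^{-\tau^2/2}\cosh(\tau z)\,\psi(z).
\end{equation}
The absolute value of a typical score has distribution function
$G=(1-\eps)\Psi+\eps\Psi_\tau$ and density $g=(1-\eps)\psi+\eps\psi_\tau$. Put
\[
a(z)=\eps\{\phi(z-\tau)-\phi(z+\tau)\}=\eps e^{-\tau^2/2}\sinh(\tau z)\,\psi(z),
\qquad A(t)=\int_t^\infty a .
\]

\begin{definition} {\bf Proxy separation and error.}
For an odd function $\eta$ with $0<\int_0^\infty\eta^2g<\infty$, let
\[
S(\eta)=\frac{\eps E\eta(\tau+W)}
{\{\eps E\eta^2(\tau+W)+(1-\eps)E\eta^2(W)\}^{1/2}}
=\frac{\int_0^\infty\eta\,a}{(\int_0^\infty\eta^2g)^{1/2}} .
\]
Write $S^\star(t)=S(\eta_t^\star)$, so that $S^{clip}=A/\sqrt{\bG}$. The proxy
separation and proxy error of \cite{DJ} are
\[
\Sep(t)=2\tau S^\star(t),\qquad
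\Err(t)=\Phi\bigl(-\tfrac12\sqrt{p/n}\;\Sep(t)\bigr).
\]
\end{definition}

\begin{definition} {\bf Ideal thresholds.}
The ideal threshold $T^\star_{ideal}$ is any maximizer of $S^\star(t)$ over
$t\ge0$. Fix $t_0\ge0$. The ideal HC threshold $T_{HC}$ is any maximizer over
$t>t_0$ of
\[
\HC(t)=\frac{\bG(t)-\bPsi(t)}{\sqrt{G(t)\bG(t)}} .
\]
\end{definition}

\begin{definition} {\bf Discovery rates.}
The true and false positive rates are $\TPR=\eps\bPsi_\tau$ and
$\FPR=(1-\eps)\bPsi$, with sum $\bG$. The proxy FDR and local FDR are
$\FDR=\FPR/\bG$ and $\Lfdr=\FPR'/\bG'$.
\end{definition}

We use two standard facts. First, the normal hazard rate $m=\phi/\bPhi$ obeys
the Mills' ratio bounds
\begin{equation}\label{eq-mills}
x_+\le m(x)\le x_++1,\qquad x\in\mathbb R .
\end{equation}
(For $x\ge0$ one has $x\le m(x)\le(x+\sqrt{x^2+4})/2$, see \cite{Birnbaum}; for
$x<0$, $m(x)\le m(0)<1$.) Second, a log-concave density has a log-concave
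survival function \cite{Prekopa}.

\section{Behavior of the ideal thresholds}\label{sec-main}

\begin{definition} {\bf Separation exponent.}
Put $b=(\beta+r)/(2r)$, let $\lambda$ be the point of $[1,2]$ nearest to $b$,
and set
\[
\kappa=\lambda(\beta+r-\lambda r),\qquad q^*=r\min\{2,b\}^2 .
\]
\end{definition}
Note that $\kappa<2\beta$. The three positions of $b$ relative to $[1,2]$ give
Regions I--III of \cite{DJ}, here extended to the whole square; see Table
\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Region & $\lambda$ & $\kappa$ & $q^*$ & $\lim\FDR$ & $\lim\Lfdr$\\
\hline
I: $r\le\beta/3$ & $2$ & $2(\beta-r)$ & $4r$ & $1$ & $1$\\
II: $\beta/3<r\le\beta$ & $b$ & $\frac{(\beta+r)^2}{4r}$ &
$\frac{(\beta+r)^2}{4r}$ & $\frac{\beta-r}{2r}$ & $\frac{\beta+r}{4r}$\\
III: $r>\beta$ & $1$ & $\beta$ & $\frac{(\beta+r)^2}{4r}$ & $0$ & $1/2$\\
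\hline
\end{tabular}
\caption{Exponents, and the limits in Theorem \ref{thm-loc}.}\label{tab}
\end{table}

\begin{theorem}\label{thm-phase} {\bf Phase Diagram.}
In $ARW(r,\beta)$, let $\star\in\{clip,hard,soft\}$. For large $p$ the
thresholds $T_{HC}$ and $T^\star_{ideal}$ exist, and
\begin{equation}\label{eq-main}
\frac{p^{-\kappa/2}}{22\sqrt\tau}\le S^\star(T_{HC})\le
S^\star(T^\star_{ideal})\le p^{-\kappa/2}.
\end{equation}
If $r>\rho^*(\beta)$, then $\sqrt{p/n}\,\Sep\to\infty$ and $\Err\to0$ at both
thresholds. If $r<\rho^*(\beta)$, then $\sqrt{p/n}\,\Sep\to0$ and $\Err\to1/2$
uniformly over all thresholds.
\end{theorem}

In \cite{DJ} the success region is the interior of the set of $(\beta,r)$ where
classification succeeds. For both thresholds it is thus exactly
$\{r>\rho^*(\beta)\}$. The next theorem contains Theorems 1, 3 and 4 of
\cite{DJ} for clipping, and the remaining assertions of their Theorem 5.

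\begin{theorem}\label{thm-loc} {\bf Tangent-Secant Rule and Threshold Formula.}
In $ARW(r,\beta)$, let $t$ be either $T^{clip}_{ideal}$ or $T_{HC}$. Then
\begin{equation}\label{eq-ts}
1-\Lfdr(t)\sim\tfrac12\{1-\FDR(t)\},
\end{equation}
and hence $\Lfdr(t)\sim\frac12\{1+\FDR(t)\}$. Moreover
$t\sim\sqrt{2q^*\log p}$, and $\FDR(t)$ and $\Lfdr(t)$ have the limits in Table
\ref{tab}.
\end{theorem}

The relation $\Lfdr\sim(1+\FDR)/2$ is the form of the Tangent-Secant rule used
in \cite{DJ}. (To agree with it, the display in their Theorem 1 should have the
tangent and secant slopes replaced by their reciprocals.)

Section 4 of \cite{DJ} remarks that the threshold formula and the Tangent-Secant
rule also carry over to hard and soft weights. This needs a qualification.

\begin{theorem}\label{thm-hs} {\bf Hard and Soft Thresholds.}
In $ARW(r,\beta)$, the formula $T^\star_{ideal}\sim\sqrt{2q^*\log p}$ holds for
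hard weights in all regions, and for soft weights in Regions I and II. In Region
III it is false for soft weights, and the Tangent-Secant rule is false for hard
weights.
\end{theorem}

\section{Two inequalities for the separation}\label{sec-sep}

\subsection{An upper bound for every weight}

Put $u(z)=\eps\phi(z-\tau)$. Since $e^{\tau^2/2}=p^r$, completing the square
gives
\begin{equation}\label{eq-square}
u(z)^\lambda\phi(z)^{1-\lambda}=p^{-\kappa}\phi(z-\lambda\tau).
\end{equation}

\begin{lemma}\label{lem-upper}
If $t\ge0$ and $\eta$ vanishes on $(0,t]$, then
$S(\eta)^2\le p^{-\kappa}\bPhi(t-\lambda\tau)$.
\end{lemma}

\noindent{\bf Proof.}
We have $0\le a\le u$. As $\eps\le1/2$ and $1\le\lambda\le2$, we also have
$g\ge\max(u,\phi)\ge u^{2-\lambda}\phi^{\lambda-1}$. By Cauchy--Schwarz and
(\ref{eq-square}),
\[
S(\eta)^2\le\int_t^\infty\frac{a^2}{g}\le\int_t^\infty u^\lambda\phi^{1-\lambda}
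=p^{-\kappa}\bPhi(t-\lambda\tau).
\]
\qed

\subsection{From clipping to hard and soft weights}

\begin{lemma}\label{lem-weights}
For every $t>0$ and each $\star$, $S^{clip}(t)\le\sqrt2\,S^\star(t)$.
\end{lemma}

\noindent{\bf Proof.}
Let $\eta$ be $\eta_t^{hard}$ or $\eta_t^{soft}$. Let $U$ and $V$ have densities
on $(t,\infty)$ proportional to $a$ and $g$, so that
\[
S(\eta)=S^{clip}(t)\cdot\frac{E\eta(U)}{\{E\eta^2(V)\}^{1/2}} .
\]
The ratio $g(z)/a(z)=(C+\cosh\tau z)/\sinh\tau z$, where $C>0$ is free of $z$,
is decreasing. So $V$ is stochastically smaller than $U$, and
$E\eta^2(V)\le E\eta^2(U)$.

Now $\eta(U)$ is $U$ or $U-t$, and $a(z)\propto\phi(z)\sinh\tau z$ is
log-concave. Thus $R(x)=P\{\eta(U)>x\}$ is log-concave with $R(0)=1$, which
gives $R(x+y)\le R(x)R(y)$ for $x,y\ge0$. Integrating over $x,y\ge0$ yields
$\frac12E\eta^2(U)\le\{E\eta(U)\}^2$.
\qed

\section{The HC objective as a lower bound for the separation}\label{sec-hc}

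\subsection{Comparison at every threshold}

\begin{lemma}\label{lem-hc}
For every $t>0$, $\sqrt{1-\eps}\,\HC(t)\le S^{clip}(t)$. In particular
$\HC(t)\le\sqrt2\,S^{clip}(t)$.
\end{lemma}

\noindent{\bf Proof.}
By (\ref{eq-cosh}), $\Psi_\tau(t)\ge e^{-\tau^2/2}\Psi(t)$. Since
$\phi(z+\tau)\le e^{-\tau^2/2}\phi(z)$ for $z>0$, also
$e^{-\tau^2/2}\bPsi(t)\ge2\bPhi(t+\tau)$. Hence, at $t$,
\[
\bG-\bPsi=\eps(\Psi\bPsi_\tau-\bPsi\Psi_\tau)
\le\eps\Psi\{\bPsi_\tau-2\bPhi(t+\tau)\}=\Psi A .
\]
Divide by $\sqrt{G\bG}$ and use $G\ge(1-\eps)\Psi^2$.
\qed

\subsection{One good threshold}

\begin{lemma}\label{lem-lower}
For large $p$, $\HC(\lambda\tau)\ge p^{-\kappa/2}/(11\sqrt\tau)$.
\end{lemma}

\noindent{\bf Proof.}
Evaluate everything at $t=\lambda\tau$, and write $u=u(t)$, $v=\phi(t)$. Then
$u/v=p^{2r(\lambda-b)}$. By the choice of $\lambda$, either $u=v$, or $u<v$ and
$\lambda=2$, or $u>v$ and $\lambda=1$. In each case
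$\max(u,v)=u^{2-\lambda}v^{\lambda-1}$, so (\ref{eq-square}) gives
\[
u^2/\max(u,v)=\phi(0)\,p^{-\kappa}.
\]
Since $\tau\le t\le2\tau$, (\ref{eq-mills}) gives $\TPR\ge u/(2\tau)$ and
$\bPsi\le2v/\tau$. In particular
$\bPsi/\bPsi_\tau\le4\phi(t)/\phi(t-\tau)\le4e^{-\tau^2/2}\le1/2$ for large $p$,
and so $\bG-\bPsi\ge\TPR/2$. Because $x^2/(x+y)$ increases with $x>0$ and
decreases with $y>0$,
\[
\HC^2\ge\frac{\TPR^2}{4(\TPR+\bPsi)}\ge\frac{u^2}{8\tau(u+4v)}
\ge\frac{\phi(0)\,p^{-\kappa}}{40\,\tau}\ge\frac{p^{-\kappa}}{121\,\tau}.
\]
\qed

\subsection{Proof of Theorem \ref{thm-phase}}

The functions $S^\star$ and $\HC$ are continuous, and by Lemmas \ref{lem-upper}
and \ref{lem-hc} they are bounded above by quantities tending to $0$ as
$t\to\infty$. On $(0,t_0+1]$ we have
$\HC\le\sqrt2\,\eps/\sqrt{\bG}=O(\eps)$, which is $o(\HC(\lambda\tau))$ because
$\kappa<2\beta$. So both maxima are attained for large $p$. The four lemmas now
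give
\[
\frac{p^{-\kappa/2}}{11\sqrt\tau}\le\HC(\lambda\tau)\le\HC(T_{HC})
\le2S^\star(T_{HC})\le2S^\star(T^\star_{ideal})\le2p^{-\kappa/2}.
\]
This is (\ref{eq-main}). At both thresholds, therefore,
\[
\sqrt{p/n}\;\Sep=p^{(1-\kappa)/2+o(1)},
\]
and no other threshold gives a larger value.

It remains to compare $\kappa$ with $1$. By Table \ref{tab}, $\kappa$ decreases
continuously and strictly from $2\beta$ to $\beta$ as $r$ runs from $0$ to
$\beta$, and is constant afterwards. If $\beta\le1/2$, it is always below $1$.
Otherwise it crosses $1$ exactly once. Its value at $r=\beta/3$ is $4\beta/3$,
so the crossing solves $2(\beta-r)=1$ when $\beta\le3/4$, and
$\beta+r=2\sqrt r$ when $\beta>3/4$. In both cases the solution in $(0,\beta)$
is $r=\rho^*(\beta)$.
\qed

\section{Location and FDR of the thresholds}\label{sec-loc}

By (\ref{eq-cosh}), whenever $t/\tau\to x\in[0,\infty)$,
\begin{equation}\label{eq-odds}
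\frac{1-\Lfdr(t)}{\Lfdr(t)}=\frac{\eps}{1-\eps}\,e^{-\tau^2/2}\cosh(\tau t)
=p^{2r(x-b)+o(1)} .
\end{equation}
The threshold formula says that $x=\min\{2,b\}$. It suffices to prove each
limit along subsequences on which the quantities concerned converge.

\subsection{Clipping and HC: proof of Theorem \ref{thm-loc}}

All functions are evaluated at the chosen threshold $t$. By (\ref{eq-main}) and
$\kappa<2\beta$, we have $\eps=o(S^{clip})$. Also
$S^{clip}\le\TPR/\sqrt{\bG}$, which is at most $\eps/\sqrt{\bG}$ and at most
$\TPR/\bG=1-\FDR$. It follows that
\begin{equation}\label{eq-small}
\bG\to0,\qquad t\to\infty,\qquad \eps=o(1-\FDR).
\end{equation}

{\it Stationarity.}
Let $N$ be the numerator of the objective, $A$ or $\bG-\bPsi$. In both cases
$N=\TPR-\int_t^\infty h$ with $0\le h\le\eps\psi\le2\eps g$; indeed $h(z)$ is
$2\eps\phi(z+\tau)$ or $\eps\psi(z)$. Thus
\[
N/\bG=1-\FDR+O(\eps),\qquad -N'/g=1-\Lfdr+O(\eps).
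\]
The logarithmic derivative of the objective vanishes at $t$. This says
$-2N'/g=N/\bG$ for clipping, and $-2N'/g=(1-\bG/G)N/\bG$ for HC. With
(\ref{eq-small}), either equation gives (\ref{eq-ts}).

{\it Location.}
Pass to a subsequence with $t/\tau\to x\in[0,\infty]$ and $\FDR\to f\in[0,1]$.
Then $\Lfdr\to(1+f)/2$. From the definitions,
\[
\frac{\FDR}{\Lfdr}\cdot\frac{1-\Lfdr}{1-\FDR}
=\frac{\psi_\tau/\bPsi_\tau}{\psi/\bPsi}\sim\frac{m(t-\tau)}{m(t)},
\]
where the last step uses $\phi(z+\tau)/\phi(z-\tau)=e^{-2\tau z}\to0$ uniformly
in $z\ge t$. The left side tends to $f/(1+f)$ by (\ref{eq-ts}). The right side
tends to $(1-1/x)_+$ by (\ref{eq-mills}). Hence
\[
x\le2\qquad\text{and}\qquad f=(x-1)_+ .
\]
The odds in (\ref{eq-odds}) tend to $(1-f)/(1+f)$. This limit is finite, so
$x\le b$. If $x<2$, it is also positive, so $x=b$. Therefore $x=\min\{2,b\}$,
and the values of $f$ and $(1+f)/2$ are those of Table \ref{tab}.
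\qed

\subsection{Hard and soft weights: proof of Theorem \ref{thm-hs}}

Let $t=T^\star_{ideal}$ and $\eta=\eta_t^\star$, and suppose $t/\tau\to x$.
Lemma \ref{lem-upper} and (\ref{eq-main}) give
$\bPhi(t-\lambda\tau)\ge1/(484\tau)$, so $x\le\lambda$. Since
$0\le\eta(z)\le z$ for $z>t$, and $\eta(z)\ge1$ for $z>t+1$,
\[
S^\star(t)^2\le\frac{\eps^2\{\tau\bPhi(t-\tau)+\phi(t-\tau)\}^2}{\bPhi(t+1)}
=p^{-k(x)+o(1)},
\]
where $k(x)=2\beta+2r(x-1)_+^2-rx^2$. By (\ref{eq-main}), $k(x)\le\kappa$. The
function $k$ is strictly decreasing on $[0,2]$, and $k(\lambda)=\kappa$ when
$r\le\beta$. So $x=\lambda=\min\{2,b\}$ in Regions I and II.

Now let $r>\beta$. The same two bounds give $\sqrt{\beta/r}\le x\le1$. Consider
any thresholds $s$ with $s/\tau\to y\in(\sqrt{\beta/r},1)$, an interval which
contains $b$. Both $E\eta_s^\star(W)^2/\eps$ and $P\{\tau+W\le s\}$ decay like
powers of $p$. So for some $\delta>0$,
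\[
\frac{\eps}{S^{soft}(s)^2}=1+\frac1{(\tau-s)^2}+O(p^{-\delta}),\qquad
\frac{\eps}{S^{hard}(s)^2}=1+\frac1{\tau^2}+O(p^{-\delta}).
\]
For soft weights, a smaller $y$ in the interval eventually beats a larger one.
Hence $x\ne b$.

For hard weights, we obtain $S^{hard}(t)^2\ge(1-o(1))\eps$, while Lemma
\ref{lem-upper} gives $S^{hard}(t)^2\le\eps\bPhi(t-\tau)$. So
$S^{hard}(t)^2\sim\eps$ and $\bPhi(t-\tau)\to1$. Consequently
$\int_0^\infty\eta a\sim\eps\tau$ and $\int_0^\infty\eta^2g\sim\eps\tau^2$.
Stationarity now reads
\[
\{1-\Lfdr(t)\}\tanh(\tau t)=\frac{a(t)}{g(t)}
=\frac{t\int_0^\infty\eta a}{2\int_0^\infty\eta^2g}\to\frac x2 .
\]
Thus $\Lfdr\to1-x/2\in(0,1)$, and (\ref{eq-odds}) forces $x=b$. Finally,
$\TPR\sim\eps$ and $\FPR=p^{-rb^2+o(1)}=o(\eps)$. So $\FDR\to0$, although
$\Lfdr\to1-b/2>1/2$.
\qed

\section{Discussion and conclusions}\label{sec-disc}

\subsection{How much does HC lose?}

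For clipping it loses nothing to first order. We have
$A\le\TPR\le\bG-\bPsi+\eps\bG$, so $S^{clip}\le\HC+\eps$ at every $t>0$. With
Lemma \ref{lem-hc}, for large $p$,
\[
S^{clip}(T_{HC})\ge\sqrt{1-\eps}\,\{S^{clip}(T^{clip}_{ideal})-\eps\}
\sim S^{clip}(T^{clip}_{ideal}).
\]

\subsection{Other sample sizes, and scope}

The sample size plays no part in (\ref{eq-main}). If $n=p^{\theta+o(1)}$, the
proxy boundary becomes $\kappa=1-\theta$. As $\kappa$ is homogeneous of degree
one in $(\beta,r)$, this is the curve $r=(1-\theta)\rho^*(\beta/(1-\theta))$ for
$(1-\theta)/2<\beta<1-\theta$, in agreement with \cite{IPT,FJY}.

Like the theorems of \cite{DJ}, ours concern proxy quantities and ideal
thresholds. We have not treated the sampling fluctuations of the empirical HC
threshold, or the separate comparison with FDR and Bonferroni thresholds in
Theorem 6 of \cite{DJ}. That no classifier of any kind succeeds below the
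boundary was proved by Jin \cite{Jin} and by Ingster, Pouet and Tsybakov
\cite{IPT}.

\subsection{Related work}\label{sec-other}

The phase diagram, the threshold formula, the FDR limits and the idea of
comparing HC with the separation are due to Donoho and Jin \cite{DJ}. So is the
use of stationarity to obtain the Tangent-Secant rule. Fan, Jin and Yao
\cite{FJY} developed the comparison for clipping with correlated features and
$n=p^\theta$. Moryoussef and Kipnis \cite{MK} treat many classes. They deduce
success directly from a large HC score, as we do, and define their boundary by a
maximization over threshold exponents. Klaus and Strimmer \cite{KS} study the
stationarity equation of the ideal HC objective and its relation to
$\Lfdr=1/2$.

The tools used here are classical. The optimal weight in the Cauchy--Schwarz
step is a multiple of a posterior mean, which is the starting point of empirical
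Bayes classification \cite{GP}. The integral $\int a^2/g$ is a relative of the
Hellinger distance, through which Cai and Wu \cite{CW} derive detection
boundaries for sparse mixtures. Comparing two densities through a weighted
geometric mean goes back to Chernoff \cite{Chernoff}. The moment bound in Lemma
\ref{lem-weights} is standard in reliability theory \cite{BP}. The contribution
of this article is to combine these tools into inequalities valid at every
threshold, which replace the exponent calculations and transfer the result
between objectives and between weights.

\end{document}
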